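\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[square,numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof that every subcubic graph is\\ packing $(1,1,2,2,3)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is packing $(s_1,\ldots,s_k)$-colorable if its vertices can be
split into $k$ classes so that any two vertices of the $i$th class are at
distance greater than $s_i$. Liu, Zhang, and Zhang showed that all subcubic
graphs are packing $(1,1,2,2,3)$-colorable, and El Zein and Mortada later
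found a shorter argument.

We give a self-contained proof of about one page, based on a single
exchange lemma. In a suitable breadth-first order, take the
lexicographically first minimum odd cycle transversal. Apart from one
vertex, this set induces a forest in the square of the graph, and the
coloring can be read off at once.

\vspace{3mm}\noindent\emph{Keywords}: packing colorings; subcubic graphs;
odd cycle transversal; $1$-subdivision
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and a graph is \emph{subcubic}
if its maximum degree is at most three. Given positive integers
$s_1\le\cdots\le s_k$, a \emph{packing $(s_1,\ldots,s_k)$-coloring} of $G$
splits $V(G)$ into possibly empty classes $V_1,\ldots,V_k$ so that
$d_G(u,v)>s_i$ whenever $u$ and $v$ are different vertices of $V_i$; see
Goddard and Xu~\cite{GX}. The least $k$ for which the sequence
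$(1,2,\ldots,k)$ admits such a coloring is the \emph{packing chromatic
number} $\chi_p(G)$, which goes back to Goddard, Hedetniemi, Hedetniemi,
Harris, and Rall~\cite{GHHHR}.

Subcubic graphs can have arbitrarily large packing chromatic
number~\cite{BKL1,BF}. The situation changes for the graph $D(G)$ obtained
by subdividing each edge of a subcubic graph $G$ once. Following a question
of Gastineau and Togni~\cite{GT}, Bre\v{s}ar, Klav\v{z}ar, Rall, and
Wash~\cite{BKRW} conjectured that $\chi_p(D(G))\le5$, and Balogh,
Kostochka, and Liu~\cite{BKL2} obtained the bound $8$. Colorings of $G$ and
of $D(G)$ are related as follows.

\begin{prop}[Gastineau and Togni~\cite{GT}]\label{tool}
A packing $(s_1,\ldots,s_k)$-coloring of a graph $G$ yields a packing
$(1,2s_1+1,\ldots,2s_k+1)$-coloring of $D(G)$.
\end{prop}

The purpose of this paper is to give a simple proof of the next theorem.

\begin{thm}[Liu, Zhang, and Zhang~\cite{LZZ}]\label{main}
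Every subcubic graph is packing $(1,1,2,2,3)$-colorable.
\end{thm}

The fifth color is needed for the Petersen graph~\cite{GT}. Through
Proposition~\ref{tool}, the theorem gives a packing
$(1,3,3,5,5,7)$-coloring of $D(G)$, and hence the following bound.

\begin{cor}[\cite{LZZ}]
If $G$ is subcubic, then $\chi_p(D(G))\le6$.
\end{cor}

We know of three earlier routes to Theorem~\ref{main}. The original
proof~\cite{LZZ} removes a largest induced bipartite subgraph, classifies
the components formed by the remaining vertices in the square of $G$, and
then shows that vertices chosen from different odd cycles are far apart.
The shortest of the three is due to El Zein and Mortada~\cite{EM}. They
first prove that connected non-regular subcubic graphs are packing
$(1,1,2,2)$-colorable. For this they choose an induced bipartite subgraph
by three successive criteria, two of which involve distances to the
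vertices of degree two, and they exclude odd cycles by a weighted parity
count and a separate analysis of adjacent leftover vertices. They then
handle a connected cubic graph by deleting an edge and repairing the
conflicts caused by its return, using the fifth color at most once.
Finally, Hou, Liu, and Wang~\cite{HLW} built on the lemmas of~\cite{LZZ} to
prove, with considerably more work, that the Petersen graph is the only
connected subcubic graph without a packing $(1,1,2,2)$-coloring. This
settled the conjecture of~\cite{BKRW}.

Several of our ingredients come from these papers. The largest induced
bipartite subgraph, the red and black vertices, the auxiliary graph $H$,
and exchanges along alternating paths and cycles are from~\cite{LZZ}.
Breaking ties by pushing the leftover vertices toward a root is the idea
of~\cite{EM}, where such exchanges are used as well. Orders in which every
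vertex but one has an earlier neighbor are familiar from Lov\'asz's proof
of Brooks' theorem~\cite{L}. What we add is a lexicographic tie-break, with
the root placed in a minimum odd cycle transversal. Away from the root,
this one choice rules out adjacent leftover vertices and all cycles of $H$,
odd or even. There is thus no parity argument, no classification of
components, and no repair step. The proof uses no outside results, and,
like that of~\cite{EM}, it needs the fifth color at most once in each
component.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

An \emph{odd cycle transversal} of $G$, or \emph{transversal} for short, is
a set $R\subseteq V(G)$ such that $G-R$ is bipartite. We may assume that
$G$ is connected and not bipartite. Fix a vertex $r$ that lies in some
transversal of minimum size. List the vertices as $v_1=r,v_2,\ldots,v_n$ in
non-decreasing order of distance from $r$, so that \emph{every vertex other
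than $r$ has an earlier neighbor}. Choose a transversal $R$ such that
\begin{equation}\label{cond1}
  |R| \text{ is minimum},
\end{equation}
and, subject to this, $\sum_{v_i\in R}2^{-i}$ is maximum. The second
requirement says that
\begin{equation}\label{cond2}
  \text{for every minimum transversal } R'\ne R,
  \text{ the first vertex of } R\mathbin{\triangle}R' \text{ lies in } R.
\end{equation}
In particular, $r\in R$. Call the vertices of $R$ \emph{red} and the others
\emph{black}, and split the black vertices into two independent sets $I_1$
and $I_2$, the \emph{classes}. By Condition~\eqref{cond1}, a red vertex has
a neighbor in each class, so it has at most one red neighbor.

Put $R_0=R\setminus\{r\}$. Let $H$ be the graph on $R_0$ in which two
vertices are adjacent if their distance in $G$ is at most two. Our goal is
to show that $H$ is a forest. The following exchange lemma holds for every
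choice of the classes.

\begin{lemma}\label{exchange}
Let $X$ be a nonempty independent set of red vertices, and let
$Y\subseteq V(G)\setminus X$ with $|Y|=|X|$. If the first vertex of
$X\cup Y$ lies in $Y$, then some vertex of $X$ has neighbors in both
$I_1\setminus Y$ and $I_2\setminus Y$.
\end{lemma}

\begin{proof}
Otherwise, add each vertex of $X$ to one of $I_1\setminus Y$ and
$I_2\setminus Y$ in which it has no neighbor. As $X$ is independent, both
sets stay independent, so $R'=(R\setminus X)\cup Y$ is a transversal. If
$Y$ contains a red vertex, then $|R'|<|R|$, against
Condition~\eqref{cond1}. If not, then $|R'|=|R|$ and
$R\mathbin{\triangle}R'=X\cup Y$ begins with a black vertex, against
Condition~\eqref{cond2}.
\end{proof}

\begin{lemma}\label{local}
The set $R_0$ is independent, and no black vertex has three neighbors in
$R_0$.
\end{lemma}

\begin{proof}
Suppose that $w$ is the later of two adjacent vertices of $R_0$, or a black
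vertex with three neighbors in $R_0$. In both cases $w$ has an earlier
neighbor $x\in R_0$. In turn, $x$ has an earlier neighbor $p$, and
$p\ne w$. Besides $p$ and $w$, the vertex $x$ has at most one neighbor. If
$w$ is black, then it has no black neighbor and may be placed in either
class. So, whether $w$ is red or black, we can arrange that all black
neighbors of $x$ other than $p$ lie in one class. Now $X=\{x\}$ and
$Y=\{p\}$ contradict Lemma~\ref{exchange}.
\end{proof}

\begin{lemma}\label{forest}
$H$ is a forest.
\end{lemma}

\begin{proof}
Suppose that $x_1x_2\ldots x_kx_1$ is a cycle of $H$, where $k\ge3$ and
subscripts are read modulo $k$. Since $R_0$ is independent, $x_i$ and
$x_{i+1}$ have a common neighbor $y_i$ in $G$. It is black, because it has
two red neighbors. The vertices $y_1,\ldots,y_k$ are distinct, since a
repeated one would have three neighbors in $R_0$. Hence
$C=x_1y_1x_2y_2\ldots x_ky_kx_1$ is a cycle of $G$. Consider the first
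vertex of $C$ in our order.

\medskip\noindent\textbf{Case 1:} The first vertex of $C$ is black.

Take $X=\{x_1,\ldots,x_k\}$ and $Y=\{y_1,\ldots,y_k\}$. Each vertex of $X$
has at most one neighbor outside $Y$, which contradicts
Lemma~\ref{exchange}.

\medskip\noindent\textbf{Case 2:} The first vertex of $C$ is red, say
$x_1$.

Let $p$ be an earlier neighbor of $x_1$. Then $p$ precedes every vertex of
$C$, and $N_G(x_1)=\{p,y_1,y_k\}$. By Lemma~\ref{exchange} with $X=\{x_1\}$
and $Y=\{p\}$, the vertices $y_1$ and $y_k$ lie in different classes. So
there is $j\in\{2,\ldots,k\}$ such that $y_{j-1}$ and $y_j$ lie in
different classes. As $x_j$ has at most three neighbors, one of these two
vertices is the only neighbor of $x_j$ in its class. Reversing the
direction of $C$ if necessary, we may assume that it is $y_{j-1}$. Take
\[
  X=\{x_1,x_2,\ldots,x_j\}\qquad\text{and}\qquad
  Y=\{p,y_1,\ldots,y_{j-1}\}.
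\]
Each of $x_1,\ldots,x_{j-1}$ has at most one neighbor outside $Y$, and
$x_j$ has no neighbor outside $Y$ in the class of $y_{j-1}$. Since $p$ is
the first vertex of $X\cup Y$, this contradicts Lemma~\ref{exchange}.
\end{proof}

By Lemma~\ref{forest}, $R_0$ splits into two sets $A$ and $B$ that are
independent in $H$. Two vertices of $A$, or two vertices of $B$, are then
at distance at least three in $G$. Therefore $(I_1,I_2,A,B,\{r\})$ is a
packing $(1,1,2,2,3)$-coloring of $G$. This proves
Theorem~\ref{main}.\hfill$\square$

\section{Concluding Remarks}

The fifth class above is the single vertex $r$, so the number $3$ in
Theorem~\ref{main} can be replaced by any larger integer, as was first
shown in~\cite{EM}. Moreover, $r$ may be any vertex of a minimum
transversal. This freedom gives a quick proof of the main theorem
of~\cite{EM} as well.

\begin{cor}[El Zein and Mortada~\cite{EM}]
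A connected subcubic graph $G$ with a vertex $v$ of degree at most two is
packing $(1,1,2,2)$-colorable.
\end{cor}

\begin{proof}
Form a connected subcubic graph $G^+$ by adding a new triangle and joining
one of its vertices, $r$, to $v$. The only cycle of $G^+$ not contained in
$G$ is the new triangle, so a minimum transversal of $G$ together with $r$
is a minimum transversal of $G^+$. Apply Section~\ref{sec:proof} to $G^+$
with root $r$, and restrict the coloring to $G$.
\end{proof}

Our argument says nothing about cycles through $r$ in the square of $G$,
and so it does not reprove the theorem of Hou, Liu, and Wang~\cite{HLW}. It
would be interesting to know whether a careful choice of the first few
vertices of the order leads to a short proof of that theorem too.

\end{document}
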